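# A Short Proof of the Generalized Prager–Synge Inequality, with Application to Equilibrated Error Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, He, and Zhang extended the Prager–Synge bound to piecewise $H^1$ functions and showed that their inequality is an identity in two dimensions. We derive the inequality from one algebraic relation between the distances from a point to the corners of a rectangle. The same relation gives equality in both two and three dimensions.

We also shorten the analysis of their explicit estimator for nonconforming elements of odd order. The efficiency constant is independent of the jump of the diffusion coefficient. The reliability constant, which was also claimed to be independent, grows at most like the fourth root of the jump. An example on four triangles attains this rate.

## 1. Introduction

Equilibrated a posteriori estimators bound the energy error of a finite element solution by its distance to a flux that satisfies the conservation law. For conforming elements, this is justified by the identity of Prager and Synge [15]. A discontinuous approximation requires a second term, its distance to the conforming space. Braess, Fraunholz, and Hoppe [5] obtained such a bound with a non-optimal constant. The main theorem of Cai, He, and Zhang [6, Theorem 3.1] bounds the squared error by the sum of the two squared distances. They also prove equality in two dimensions [6, Lemmas 3.3 and 3.4].

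Several proofs are available. In [6], the inequality is obtained by estimating and absorbing a cross term. Equality is proved separately, by a Helmholtz decomposition with a stream function and two-sided bounds for each distance. Ern and Vohralík [8, Theorem 3.3] project the approximation onto the conforming space and identify the remaining error with the dual norm of the residual; see also Kim [11]. Mali, Muzalevskiy, and Pauly [13] use an abstract Helmholtz decomposition and estimate its two components. Chaumont-Frelet [7, Theorem 3.1] proves the identity in three dimensions by combining the projection, a duality estimate, and the Euler–Lagrange equations of the optimal flux. In each of these proofs of equality, the error is split in two and the pieces are then identified.

The aim of this paper is a proof without that splitting. We add the two squared distances *before* minimizing. Their sum is exactly the squared error plus one further square. The inequality holds because this square is nonnegative, and equality holds because its infimum is zero. No cross term is estimated, no auxiliary boundary value problem is introduced, and neither minimizer is needed. The algebraic relation is the classical "British flag theorem" of Euclidean geometry, and the orthogonality on which it rests is that of [15].

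The inequality is applied in [6] to an explicit estimator for nonconforming elements of odd order, which extends the flux recovery of Marini [14]. Its analysis there uses formulas for the nonconforming basis functions and specially constructed liftings. We replace these by one dimension count, which goes back to the primal hybrid method of Raviart and Thomas [16].

One assertion about this estimator cannot be reproved because it is false: the reliability constant in [6, Theorem 5.1] does depend on the coefficient jump. We prove the bound with the fourth root of the jump and show that this is sharp for odd orders $k\ge3$. Li [12] recently found the same exponent as a lower bound for local estimators of conforming elements.

The paper is arranged as follows. Section 2 fixes the notation. Section 3 contains the whole proof of the main theorem and uses nothing from later sections. The estimator is defined in Section 4 and analyzed in Section 5. Section 6 gives the example.

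## 2. Model problem

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz polytope. Its boundary is divided into a Dirichlet part $\Gamma_D$ of positive measure and a Neumann part $\Gamma_N$. Let $A$ be a piecewise constant, symmetric, positive definite tensor, and let $f\in L^2(\Omega)$ and $g\in H^{-1/2}(\Gamma_N)$. We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the $L^2(\omega)$ inner product and norm, and drop the subscript when $\omega=\Omega$.

Let $H^1_D(\Omega)$ consist of the $H^1(\Omega)$ functions vanishing on $\Gamma_D$. The solution $u\in H^1_D(\Omega)$ of the diffusion problem satisfies
$$
(A\nabla u,\nabla v)=(f,v)-\langle g,v\rangle_{\Gamma_N}\qquad\forall\,v\in H^1_D(\Omega).\tag{2.1}
$$
The set of equilibrated fluxes is
$$
\Sigma_f(\Omega)=\{\tau\in H(\mathrm{div};\Omega):\ \nabla\cdot\tau=f\text{ in }\Omega,\ \ \tau\cdot n=g\text{ on }\Gamma_N\}.
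$$
As usual, the boundary condition is tested with traces of $H^1_D(\Omega)$. For $\tau\in L^2(\Omega)^d$, the weak form of the two constraints is $-(\tau,\nabla v)=(f,v)-\langle g,v\rangle_{\Gamma_N}$ for all $v\in H^1_D(\Omega)$. Indeed, test functions in $C_0^\infty(\Omega)$ express the first constraint, and Green's formula then makes the equation equivalent to the second. By (2.1), therefore,
$$
\tau\in\Sigma_f(\Omega)\iff(\tau+A\nabla u,\nabla v)=0\quad\forall\,v\in H^1_D(\Omega).\tag{2.2}
$$

### 2.1. Triangulation

Let $\mathcal T$ be a regular triangulation such that $A$ is constant on each element. Denote by $H^1(\mathcal T)$ the space of piecewise $H^1$ functions and by $\nabla_h$ the elementwise gradient.

From Section 4 on, $d=2$. The sets of interior, Dirichlet, and Neumann edges are $\mathcal E_I$, $\mathcal E_D$, and $\mathcal E_N$, and $\mathcal E_K$ is the set of edges of $K$. Diameters are denoted by $h_K$ and $h_F$. The jump across an edge is $[\![\cdot]\!]$, which means the trace on a boundary edge. The patch $\omega_F$ consists of the elements having $F$ as an edge, and $\omega_K=\bigcup_{F\in\mathcal E_K}\omega_F$.

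## 3. Generalized Prager–Synge inequality

In a real inner product space, expanding the squares gives
$$
\|e-a\|^2+\|e-b\|^2=\|e\|^2+\|e-a-b\|^2\qquad\text{whenever }(a,b)=0.\tag{3.1}
$$
The four terms are the squared distances from $e$ to the corners of the rectangle $0,\ a,\ a+b,\ b$.

**Theorem 3.1.** *Let $u$ solve (2.1), with $d=2$ or $3$. Every $w\in H^1(\mathcal T)$ satisfies*
$$
\|A^{1/2}\nabla_h(u-w)\|^2\le\inf_{\tau\in\Sigma_f(\Omega)}\|A^{-1/2}\tau+A^{1/2}\nabla_hw\|^2+\inf_{v\in H^1_D(\Omega)}\|A^{1/2}\nabla_h(v-w)\|^2.\tag{3.2}
$$
*Moreover, equality holds.*

*Proof.* Put
$$
e=A^{1/2}\nabla_h(u-w),\qquad a=A^{1/2}\nabla(u-v),\qquad b=A^{1/2}\nabla u+A^{-1/2}\tau .
$$
As $v$ and $\tau$ vary, $a$ ranges over the subspace $G=A^{1/2}\nabla H^1_D(\Omega)$ of $L^2(\Omega)^d$, and $b$ ranges over $G^\perp$ by (2.2). Hence (3.1) reads
$$
\|A^{1/2}\nabla_h(v-w)\|^2+\|A^{-1/2}\tau+A^{1/2}\nabla_hw\|^2=\|e\|^2+\|e-a-b\|^2,\tag{3.3}
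$$
which proves (3.2).

The last term has infimum zero because $G+G^\perp$ is dense: a vector orthogonal to both $G$ and $G^\perp$ is orthogonal to itself. This proves equality. $\square$

**Remark 3.2.** The inequality uses only (2.2) and (3.1). Equality also uses the textbook fact that a subspace of a Hilbert space with trivial orthogonal complement is dense. Neither the closedness of $G$ nor the topology of $\Omega$ and $\Gamma_D$ plays a role.

The last term of (3.3) equals $\|A^{-1/2}\tau+A^{1/2}\nabla_h(u-v+w)\|^2$. It is exactly what the Cauchy–Schwarz and Young inequalities discard in [6], and keeping it removes the need for a second argument. For $v=w\in H^1_D(\Omega)$, (3.3) is the original Prager–Synge identity.

**Remark 3.3.** Whenever $\nabla H^1_D(\Omega)$ coincides with the space of curl-free fields with zero tangential trace on $\Gamma_D$, the second infimum may be taken over those fields. This is the form given in [6, Corollary 3.2].

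## 4. Error estimators and indicators

In the rest of the paper we adopt the setting of [6, Section 4]: $d=2$, the order $k$ is odd, and $g|_F\in\mathbb P_{k-1}(F)$ on each Neumann edge. The extreme eigenvalues $\lambda_K\le\Lambda_K$ of $A|_K$ satisfy $\Lambda_K\le\kappa\lambda_K$. Set
$$
\lambda_F=\min_{K\subset\omega_F}\lambda_K,\qquad\lambda_{\mathcal T}=\min_K\lambda_K,\qquad\chi=\frac{\max_K\Lambda_K}{\lambda_{\mathcal T}},\qquad\|v\|_{A,\omega}=\|A^{1/2}\nabla_hv\|_\omega .
$$
The number $\chi$ measures the coefficient jump. The constants $c$ and $C$, and those hidden in $\lesssim$ and $\simeq$, depend only on $k$, $\kappa$, and the shape regularity of $\mathcal T$.

### 4.1. Nonconforming finite element approximation

The *moments* of a function on an edge $F$ are its integrals against $\mathbb P_{k-1}(F)$. Let $\mathcal U^k_D$ be the space of piecewise $\mathbb P_k$ functions whose jumps have zero moments on $\mathcal E_I\cup\mathcal E_D$. The discrete solution $u_{\mathcal T}\in\mathcal U^k_D$ satisfies
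$$
(A\nabla_hu_{\mathcal T},\nabla_hv)=(f,v)-\langle g,v\rangle_{\Gamma_N}\qquad\forall\,v\in\mathcal U^k_D.\tag{4.1}
$$

**Lemma 4.1** (cf. [16]). *The $L^2(\partial K)$ pairing between $\mathbb P_k(K)|_{\partial K}$ and $\prod_{F\in\mathcal E_K}\mathbb P_{k-1}(F)$ is nondegenerate. In particular, the edge moments of $q\in\mathbb P_k(K)$ may be prescribed arbitrarily.*

*Proof.* Both spaces have dimension $3k$. Suppose that $q$ has zero moments. On each edge it is then a multiple of the Legendre polynomial of degree $k$, whose endpoint values are nonzero and opposite. Going around the three edges gives $q(z)=-q(z)$ at each vertex $z$. Hence all three multiples vanish. $\square$

### 4.2. Equilibrated flux recovery

Let $\tilde\sigma=-A\nabla_hu_{\mathcal T}$, and let $f_{k-1}$ be the elementwise $L^2$ projection of $f$ onto $\mathbb P_{k-1}$. A field in the Raviart–Thomas space $RT^{k-1}(K)=\mathbb P_{k-1}(K)^2+\mathbf x\,\mathbb P_{k-1}(K)$ is specified by its normal components, in $\mathbb P_{k-1}(F)$, and its integrals against $\mathbb P_{k-2}(K)^2$; see [4]. Define $\hat\sigma|_K\in RT^{k-1}(K)$ by $\hat\sigma-\tilde\sigma\perp\mathbb P_{k-2}(K)^2$ and
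$$
(\hat\sigma\cdot n_K,q)_{\partial K}=(\tilde\sigma,\nabla q)_K+(f,q)_K\qquad\forall\,q\in\mathbb P_k(K).\tag{4.2}
$$
By (4.1), the right side vanishes when $q|_{\partial K}=0$. Lemma 4.1 therefore shows that $\hat\sigma$ is well defined.

**Theorem 4.2.** *The recovered flux $\hat\sigma$ belongs to $\Sigma_{f_{k-1}}(\Omega)$.*

*Proof.* Summing (4.2) and using (4.1) gives
$$
\sum_K(\hat\sigma\cdot n_K,v)_{\partial K}=\langle g,v\rangle_{\Gamma_N}\qquad\forall\,v\in\mathcal U^k_D.
$$
By Lemma 4.1, we may choose $v$ with arbitrary moments on one edge $F\notin\mathcal E_D$ and zero moments on all others. Thus $[\![\hat\sigma\cdot n]\!]=0$ on $\mathcal E_I$ and $\hat\sigma\cdot n=g$ on $\mathcal E_N$. Finally, for $q\in\mathbb P_{k-1}(K)$,
$$
(\nabla\cdot\hat\sigma,q)_K=(\hat\sigma\cdot n_K,q)_{\partial K}-(\tilde\sigma,\nabla q)_K=(f,q)_K.\qquad\square
$$

Choosing $q$ in (4.2) dual to a single Legendre moment gives the explicit formulas of [6, Section 4.2], so $\hat\sigma$ is the flux used there.

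### 4.3. Gradient recovery and the estimator

The Nédélec space $NE^{k-1}(K)$ is $RT^{k-1}(K)$ rotated by a right angle. As in [6], define $\hat\rho|_K\in NE^{k-1}(K)$ by $\hat\rho-\nabla_hu_{\mathcal T}\perp\mathbb P_{k-2}(K)^2$ and by its tangential components. These are $0$ on $\mathcal E_D$, $\partial_tu_{\mathcal T}$ on $\mathcal E_N$, and
$$
\frac{\Lambda_K\,\partial_t(u_{\mathcal T}|_K)+\Lambda_{K'}\,\partial_t(u_{\mathcal T}|_{K'})}{\Lambda_K+\Lambda_{K'}}
$$
on an edge shared by $K$ and $K'$. The indicators are
$$
\eta_{\sigma,K}=\|A^{-1/2}(\hat\sigma-\tilde\sigma)\|_K,\qquad\eta_{\rho,K}=\|A^{1/2}(\hat\rho-\nabla_hu_{\mathcal T})\|_K,
$$
and the data oscillation is $\mathrm{osc}_K=h_K\lambda_K^{-1/2}\|f-f_{k-1}\|_K$. Their $\ell^2$ sums over $\mathcal T$ are $\eta_\sigma$, $\eta_\rho$, and $\mathrm{osc}$.

## 5. Global reliability and local efficiency

For $F\in\mathcal E_I\cup\mathcal E_D$, put $J_F^2=\lambda_Fh_F^{-1}\|[\![u_{\mathcal T}]\!]\|_F^2$. For $F\in\mathcal E_N$, put $J_F=0$.

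**Theorem 5.1** (Global reliability). *The solution of (4.1) satisfies*
$$
\|u-u_{\mathcal T}\|_A\le\eta_\sigma+C\chi^{1/4}\eta_\rho+C\,\mathrm{osc}.
$$

*Proof.* Let $\bar u$ solve (2.1) with $f_{k-1}$ in place of $f$. The elementwise Poincaré inequality gives
$$
\|u-\bar u\|_A^2=(f-f_{k-1},u-\bar u)\lesssim\mathrm{osc}\,\|u-\bar u\|_A.
$$
Apply Theorem 3.1 to $\bar u$ with $\tau=\hat\sigma$. Lemmas 5.2 and 5.3 below then yield $\|\bar u-u_{\mathcal T}\|_A^2\le\eta_\sigma^2+C\chi^{1/2}\eta_\rho^2$. The triangle inequality finishes the proof. $\square$

**Lemma 5.2.** *The indicators satisfy*
$$
\eta_{\sigma,K}\lesssim h_K\lambda_K^{-1/2}\|f-\nabla\cdot\tilde\sigma\|_K,\qquad\eta_{\rho,K}^2\lesssim\sum_{F\in\mathcal E_K}J_F^2,\qquad\sum_FJ_F^2\lesssim\eta_\rho^2 .
$$

*Proof.* By unisolvence and scaling, every $\delta\in RT^{k-1}(K)$ orthogonal to $\mathbb P_{k-2}(K)^2$ satisfies
$$
\|\delta\|_K\simeq h_K^{1/2}\|\delta\cdot n_K\|_{\partial K}.\tag{5.1}
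$$
Take $\delta=\hat\sigma-\tilde\sigma$. Lemma 4.1 and scaling provide $q\in\mathbb P_k(K)$ with the same moments as $\delta\cdot n_K$ and with $\|q\|_K\lesssim h_K^{1/2}\|\delta\cdot n_K\|_{\partial K}$. By (4.2) and integration by parts,
$$
\|\delta\cdot n_K\|_{\partial K}^2=(\delta\cdot n_K,q)_{\partial K}=(f-\nabla\cdot\tilde\sigma,q)_K .
$$
This gives the first bound.

On $F\in\mathcal E_K$, the tangential component of $(\hat\rho-\nabla_hu_{\mathcal T})|_K$ is $\pm\gamma_{K,F}\,\partial_t[\![u_{\mathcal T}]\!]$. Here $\gamma_{K,F}$ equals $\Lambda_{K'}/(\Lambda_K+\Lambda_{K'})$, $1$, or $0$ on interior, Dirichlet, or Neumann edges, respectively. In the first two cases the jump is a polynomial of mean zero, so $h_F\|\partial_t[\![u_{\mathcal T}]\!]\|_F\simeq\|[\![u_{\mathcal T}]\!]\|_F$. The rotated form of (5.1) now gives
$$
\eta_{\rho,K}^2\simeq\sum_{F\in\mathcal E_K}\Lambda_K\gamma_{K,F}^2\,h_F^{-1}\|[\![u_{\mathcal T}]\!]\|_F^2 .
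$$
The sum of $\Lambda_K\gamma_{K,F}^2$ over $K\subset\omega_F$ is $\Lambda_K\Lambda_{K'}/(\Lambda_K+\Lambda_{K'})$ on an interior edge and $\Lambda_K$ on a Dirichlet edge. Both are comparable to $\lambda_F$, which proves the other two bounds. $\square$

The next lemma modifies the usual nodal averaging (see, e.g., [2, 10]). At the vertices we use functions $r^\alpha\Theta(\theta)$, modeled on Kellogg's singular solutions [9].

**Lemma 5.3.** *The nonconforming error satisfies*
$$
\inf_{v\in H^1_D(\Omega)}\|v-u_{\mathcal T}\|_A^2\lesssim\chi^{1/2}\sum_FJ_F^2 .
$$

*Proof.* Let $\{\phi_z\}$ be the continuous Lagrange basis of degree $k$, including boundary nodes. Then $u_{\mathcal T}=\sum_zw_z\phi_z$, where $w_z$ is piecewise constant with value $(u_{\mathcal T}|_K)(z)$ on each $K\ni z$. Put
$$
S_z=\sum_{F\ni z,\ F\notin\mathcal E_N}\lambda_F\,\big|[\![u_{\mathcal T}]\!]_F(z)\big|^2 .
$$
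An inverse inequality gives $\sum_zS_z\lesssim\sum_FJ_F^2$. By finite overlap, it suffices to find $v_z\in H^1_D(\Omega)$, supported in $\operatorname{supp}\phi_z$, with
$$
\|v_z-w_z\phi_z\|_A^2\lesssim\chi^{1/2}S_z.\tag{5.2}
$$

For an edge $F\ni z$, let $c_F=0$ if $F\in\mathcal E_D$. Otherwise let $c_F$ be the value of $w_z$ on an element of $\omega_F$ with the largest $\lambda_K$. Then
$$
\lambda_K\,(c_F-w_z|_K)^2\le S_z\qquad\text{for }K\subset\omega_F.\tag{5.3}
$$
If $z$ is interior to an element, take $v_z=w_z\phi_z$. If $z$ is interior to an edge $F$, take $v_z=c_F\phi_z$. Then (5.2) follows from (5.3) and $\|\nabla\phi_z\|\lesssim1$.

Now let $z$ be a vertex, $h$ the diameter of its patch, and $(r,\theta)$ polar coordinates at $z$. Let $\Theta(\theta)$ equal $c_F$ along each edge $F\ni z$ and be linear in $\theta$ on each element. Let $c_z$ be one of the values $c_F$, taken from a Dirichlet edge if there is one. For $0<\alpha\le1$, set
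$$
s=(r/h)^\alpha,\qquad v_z=\phi_z\,\big(c_z+s\,(\Theta-c_z)\big).
$$
This function is continuous and vanishes on $\Gamma_D$. On an element $K\ni z$,
$$
v_z-w_z\phi_z=\phi_z\,\big((\Theta-w_z)+(s-1)(\Theta-c_z)\big).
$$
By (5.3), $|\Theta-w_z|+|\Theta'|\lesssim(S_z/\lambda_K)^{1/2}$ on $K$. Integrating $\Theta'$ around the patch gives $|\Theta-c_z|\lesssim(S_z/\lambda_{\mathcal T})^{1/2}$. Since $|\phi_z|+h|\nabla\phi_z|\lesssim1$, we obtain
$$
\lambda_K|\nabla(v_z-w_z\phi_z)|^2\lesssim S_z\Big(\frac1{h^2}+\frac{s^2}{r^2}\Big)+\chi S_z\Big(\frac{(1-s)^2}{h^2}+\frac{\alpha^2s^2}{r^2}\Big).
$$
Moreover,
$$
\int_0^h\frac{s^2}{r^2}\,r\,dr=\frac1{2\alpha},\qquad\int_0^h\frac{(1-s)^2}{h^2}\,r\,dr\le\int_0^1(1-t^\alpha)\,dt\le\alpha .
$$
Hence $v_z\in H^1_D(\Omega)$ and $\|v_z-w_z\phi_z\|_A^2\lesssim(\alpha^{-1}+\chi\alpha)S_z$. The choice $\alpha=\chi^{-1/2}$ gives (5.2). $\square$

### 5.1. Local efficiency

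The following result is [6, Theorem 5.4]. Its constant is independent of $\chi$ for every distribution of the coefficient.

**Theorem 5.4** (Local efficiency). *For every $K\in\mathcal T$,*
$$
\eta_{\sigma,K}+\eta_{\rho,K}\lesssim\|u-u_{\mathcal T}\|_{A,\omega_K}+\mathrm{osc}_K .
$$

*Proof.* By Lemma 5.2, it suffices to bound the element residual and the jumps. We use the standard arguments of [3] and [1], respectively.

Let $r_K=f_{k-1}-\nabla\cdot\tilde\sigma$ on $K$, and let $\psi$ be $r_K$ times the cubic bubble of $K$. Then
$$
\|r_K\|_K^2\lesssim(r_K,\psi)_K=(A\nabla(u-u_{\mathcal T}),\nabla\psi)_K+(f_{k-1}-f,\psi)_K .
$$
Since $\|\psi\|_K+h_K\|\nabla\psi\|_K\lesssim\|r_K\|_K$, this yields
$$
h_K\lambda_K^{-1/2}\|f-\nabla\cdot\tilde\sigma\|_K\lesssim\|u-u_{\mathcal T}\|_{A,K}+\mathrm{osc}_K.
$$

Next, let $F\in\mathcal E_I\cup\mathcal E_D$, and let $v\in H^1(\mathcal T)$ have zero jump on $F$. Then $[\![u_{\mathcal T}]\!]=[\![u_{\mathcal T}-v]\!]$ has mean zero on $F$, so subtracting the element means from $u_{\mathcal T}-v$ cannot decrease the norm of this jump. The trace and Poincaré inequalities give
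$$
J_F\lesssim\lambda_F^{1/2}\|\nabla_h(u_{\mathcal T}-v)\|_{\omega_F}\le\|u_{\mathcal T}-v\|_{A,\omega_F}.\tag{5.4}
$$
Taking $v=u$ finishes the proof. $\square$

## 6. A checkerboard example

We show that the factor $\chi^{1/4}$ in Theorem 5.1 is necessary. Let $\Omega=\{|x|+|y|<1\}$ and $\Gamma_D=\partial\Omega$. Let $\mathcal T$ consist of the triangles $K_1,\dots,K_4$ in which $\Omega$ meets the four quadrants. For $\chi\ge1$, set
$$
A=\begin{cases}\chi I&\text{on }K_1\cup K_3,\\ I&\text{on }K_2\cup K_4,\end{cases}\qquad f=\begin{cases}12\chi(1-x-y)&\text{on }K_1,\\0&\text{elsewhere.}\end{cases}
$$

**Proposition 6.1.** *For every odd $k\ge3$, this problem satisfies*
$$
\mathrm{osc}=0,\qquad\eta_\sigma+\eta_\rho\le C,\qquad\|u-u_{\mathcal T}\|_A\ge c\,\chi^{1/4}-C .
$$

*Proof.* The oscillation vanishes because $f$ is piecewise linear. Let
$$
p=1-3x^2-3y^2+2x^3+2y^3\ \text{ on }K_1,\qquad p=0\ \text{ elsewhere.}
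$$
On $K_1$ we have $-\chi\Delta p=f$. The function $p$ vanishes on $\partial\Omega$. Its normal derivative vanishes on the axes and has degree at most $2\le k-1$ on the remaining edge of $K_1$. Green's formula therefore gives $(A\nabla_hp,\nabla_hv)=(f,v)$ for all $v\in\mathcal U^k_D$. Thus $u_{\mathcal T}$ is the best approximation of $p$ from $\mathcal U^k_D$ with respect to $\|\cdot\|_A$.

By Lemma 4.1, some function in $\mathcal U^k_D$, independent of $\chi$, agrees with $p$ on $K_1\cup K_3$. Consequently,
$$
\|p-u_{\mathcal T}\|_A\lesssim1.\tag{6.1}
$$
Lemma 5.2 and an inverse inequality give $\eta_{\sigma,K}\lesssim\lambda_K^{1/2}\|\Delta(u_{\mathcal T}-p)\|_K\lesssim1$. On boundary edges, apply (5.4) with $v=p$. On interior edges, where $\lambda_F=1$, apply its first inequality with $v=0$. In both cases $J_F\lesssim1$, and so $\eta_\rho\lesssim1$.

By (6.1), it remains to prove that $E=\|u-p\|_A\gtrsim\chi^{1/4}$. Note that $E>0$, since $p\notin H^1(\Omega)$. Extend $u$ and $p$ by zero. For $i=1,3$, let $m_i(r)$ be the mean of $u-p$ over the arc of radius $r$ in the $i$th quadrant. Since $m_i(1)=0$, radial integration and the Cauchy–Schwarz inequality give
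$$
m_i(r)^2\le\log(1/r)\,\|\nabla(u-p)\|_{K_i}^2\le\log(1/r)\,E^2/\chi .
$$
Put $L=\chi/(16E^2)$. For $e^{-L}<r<1/4$, we have $|m_i(r)|\le1/4$, while $p\ge1-3r^2\ge3/4$ on the first arc. The mean of $u$ is therefore at least $1/2$ on the first arc and at most $1/4$ on the third. Hence $\int_0^{2\pi}|\partial_\theta u|^2\,d\theta\ge c$ for almost every such $r$. Integration against $dr/r$ yields
$$
L-\log4\lesssim\|\nabla u\|^2\lesssim1+E^2,
$$
which also holds trivially if the range of $r$ is empty. Thus $\chi\lesssim E^2(1+E^2)$. Since $\chi\ge1$, it follows that $E\gtrsim\chi^{1/4}$. $\square$

**Remark 6.2.** The independence of $\chi$ asserted in [6, Theorem 5.1] comes from [6, Lemma 3.6]. The proof of that lemma bounds $\int_F[\![w]\!]\,\partial_t\psi\,ds$ by $Ch_F^{-1/2}\|[\![w]\!]\|_F\|\nabla\psi\|_K$, edge by edge, for $\psi\in H^1(K)$. For a constant jump, this would control the difference of two point values of $\psi$ by its $H^1$ seminorm, which is impossible in two dimensions. The generalized Prager–Synge inequality does not depend on this step.
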